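\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{examp}{Example}
\renewcommand\d{\delta}
\newcommand\La{\Lambda}
\newcommand\ot{\otimes}
\newcommand\p{\partial}
\newcommand\tg{\bar g}

\begin{document}

\title{Involutive symbolic PDEs and their restrictions:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Kruglikov and Lychagin asserts that involutivity of a symbolic
system of arbitrary orders survives strongly non-characteristic restriction,
and expresses the Spencer $\d$-cohomology of the system through that of the
restriction. We show that it is false as stated, already for a scalar system
of second order, and prove a corrected version. The cohomology formula holds
exactly when the restriction is also injective on the first derivatives of
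the symbols of minimal order. This is automatic if the minimal order is one.
When the formula fails, we compute its error. The proof consists of two long
exact sequences and a count of Euler characteristics.%
\footnote{MSC numbers: 35N10, 58H10; 13D02. Keywords: involutivity,
non-characteristic restriction, Spencer cohomology, Euler characteristic.}
\end{abstract}

\section*{Introduction}

The subject of this note is the behaviour of the symbols of a system of PDEs
under restriction to a subspace of the independent variables. Let $T$ and $N$
be finite dimensional real or complex vector spaces, and let
$g=\{g_l\subset S^lT^*\ot N\}$ be a symbolic system of minimal order
$k=r_{\min}(g)$ (see \S\ref{S1} for definitions). Restricting its elements to
a subspace $W\subset T$ gives a symbolic system $\tg$ on $W$ and an exact
sequence
\[
0\to K\to g\to\tg\to0. \tag{$\dag$}
\]
The space $V^*=\operatorname{ann}(W)$ is \emph{strongly non-characteristic}
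if $K_k=0$.

Following Kruglikov and Lychagin \cite{KL}, put
\begin{gather*}
\Upsilon^{i,j}=\bigoplus_{r>0}S^rV^*\ot\d(S^{i+1-r}W^*\ot\La^{j-1}W^*)\ot N,\\
\Theta^{i,j}=\bigoplus_{q>0}\Upsilon^{i,q}\ot\La^{j-q}V^*,\qquad
\Pi^{i,j}=\d(S^{i+1}V^*\ot N\ot\La^{j-1}V^*),\\
R^{i,j}=\bigoplus_{q>0}H^{i,q}(\tg)\ot\La^{j-q}V^*
\ \oplus\ [i=k-1]\,(\Theta^{i,j}\oplus\Pi^{i,j})\ \oplus\ [i=j=0]\,N.
\end{gather*}
A summand preceded by a condition in brackets is present only when the
condition holds. The main result of \cite{KL}, their Theorem 1, makes three
claims for a strongly non-characteristic $V^*$:
\begin{itemize}
\item[(A)] if $g$ is involutive, so is $\tg$;
\item[(B)] if $g$ is involutive, then $H^{i,j}(g)\simeq R^{i,j}$ for all $i,j$;
\item[(C)] if $\tg$ is involutive of pure order, then $g$ is involutive of the
same pure order, and $H^{i,j}(g)\simeq R^{i,j}$.
\end{itemize}

\emph{These claims cannot be proved in this generality, because they are
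false.} The system $u_{x_ax_b}=0$, $1\le a<b\le4$, is involutive. It has a
strongly non-characteristic restriction $u_{xy}=u_{yz}=u_{zx}$, which is not
involutive, and (B) fails for it too. Claim (C) needs the proviso, probably
intended in \cite{KL}, that the order of $\tg$ equals $r_{\min}(g)$. The
counterexamples are verified in \S\ref{S6}.

What is missing in (A) and (B) is a condition one level below $k$. Let
$\p g_k\subset S^{k-1}T^*\ot N$ be the span of the first derivatives of the
elements of $g_k$. The condition is that restriction to $W$ be injective on
this space:
\[
\p g_k\cap K_{k-1}=0. \tag{D}
\]
Its failure is measured by $\Xi=\bigoplus_{q>0}\Xi^q$, where
\[
\Xi^q=\d_W(g_k\ot\La^{q-1}W^*)\cap(K_{k-1}\ot\La^qW^*)
\]
and $\d_W$ is the Spencer differential along $W$. Set $X^{k-1,q}=\Xi^q$,
$X^{k,q}=\Xi^{q+1}$, and $X^{i,q}=0$ for all other $i$.

\begin{theorem}\label{thm1}
Let $g$ be a symbolic system of minimal order $k$, and let $V^*$ be strongly
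non-characteristic for it.
\begin{itemize}
\item[\rm(a)] If $g$ is involutive, then $\tg_l$ is involutive for every
$l\ne k$. If {\rm(D)} holds as well, the whole system $\tg$ is involutive.
\item[\rm(b)] If $g$ is involutive, then for all $i,j$
\[
R^{i,j}\simeq H^{i,j}(g)\oplus\bigoplus_{q>0}X^{i,q}\ot\La^{j-q}V^*,
\]
and $\Xi=0$ is equivalent to {\rm(D)}. So $H^{i,j}(g)\simeq R^{i,j}$ always
holds for $i\ne k-1,k$, and it holds for all $i,j$ if and only if {\rm(D)}
does.
\item[\rm(c)] If $\tg$ is involutive of pure order $k$, then so is $g$,
condition {\rm(D)} holds, and $H^{i,j}(g)\simeq R^{i,j}$ for all $i,j$.
\end{itemize}
\end{theorem}

As in \cite{KL}, these are non-canonical isomorphisms of vector spaces. The
theorem gives (B) and (C) in every case in which their conclusions are true.
It gives (A) on all levels but one, where both outcomes can occur if (D) fails.
Since $K_0=0$, we also get:

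\begin{cor}
If $r_{\min}(g)=1$, then {\rm(A)} and {\rm(B)} hold as stated, whatever the
other orders of $g$ are.
\end{cor}

For systems of pure first order, (A) is Theorem A of Guillemin \cite{G}. He
deduced it by a diagram chase from an exact sequence of Quillen \cite{Q}; see
also \cite{BCG}, and \cite[\S9]{Sm} for a treatment by normal forms. The
argument of \cite{KL} quotes Guillemin's theorem and adds a reduction to first
order and the degeneration of a spectral sequence. None of these is used
below.

Our tools come from commutative algebra, where involutivity corresponds to
Castelnuovo--Mumford regularity \cite{M}. Lemma \ref{L3} is the dual of a
standard mapping cone argument, which Ahn and Kwak \cite[\S2]{AK} apply in the
same way to projections of varieties. The idea of reading cohomology off the
Hilbert series of truncations belongs to the theory of componentwise linear
ideals of Herzog and Hibi \cite{HH}. Lemmas \ref{L1} and \ref{L2} and the
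spaces $\Xi^q$ and $\p g_k$ occur in \cite{KL}; both lemmas are proved here.

The second theorem of \cite{KL}, which extends Guillemin's Theorem B, is
correct, and Lemma \ref{L3} gives a short proof of it too. Let
$l=r_{\max}(g)$. A covector $\xi\neq0$ is \emph{characteristic} if
$\xi^l\ot e\in g_l$ for some $e\ne0$, and $V^*$ is \emph{strongly
characteristic} if $g_l\cap(S^lV^*\ot N)\ne0$.

\begin{theorem}[\cite{KL}]\label{thm2}
For a complex involutive system, the strongly characteristic subspaces of
$T^*$ are exactly those containing a characteristic covector.
\end{theorem}

\section{Symbolic systems}\label{S1}

We regard $ST^*\ot N$ as the space of polynomial maps $T\to N$ and write
$\d_v$ for the derivative along $v\in T$. A \emph{symbolic system} is a graded
subspace $g\subset ST^*\ot N$ with $g_0=N$ that is preserved by all $\d_v$.
The prolongation of $h\subset S^lT^*\ot N$ is
\[
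h^{(1)}=\{p\in S^{l+1}T^*\ot N:\ \d_vp\in h\text{ for all }v\in T\}.
\]
The \emph{orders} of $g$ are the $l\ge1$ with $g_l\ne g_{l-1}^{(1)}$. The
least and the greatest are $r_{\min}(g)$ and $r_{\max}(g)$, and $g$ has
\emph{pure order} if they agree. Thus $g_i=S^iT^*\ot N$ for $i<r_{\min}(g)$.

Let $U\subset T$ be a subspace with basis $u_a$ and dual basis $u^a\in U^*$.
The differential
\[
\d_U(p\ot\omega)=\sum_a\d_{u_a}p\ot u^a\wedge\omega
\]
makes $g\ot\La U^*$ a complex. Its cohomology at $g_i\ot\La^jU^*$ is denoted
by $H_U^{i,j}(g)$; it depends only on $g_i$ and $g_{i+1}$. The same notation
applies to $K$ and $\tg$ when $U=W$. The \emph{Spencer $\d$-cohomology} is
$H^{i,j}(g)=H^{i,j}_T(g)$, and accordingly $H^{i,j}(\tg)=H^{i,j}_W(\tg)$.

We need three standard facts \cite{S,BCG}.
\begin{itemize}
\item[(F1)] (Polynomial Poincar\'e lemma.) The only cohomology of
$SU^*\ot\La U^*$ is the constants, in bidegree $(0,0)$. Hence the cohomology
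of the truncated complex $S^{\le a}U^*\ot\La U^*$, $a\ge0$, consists of the
constants and of the spaces $\d(S^{a+1}U^*\ot\La^{j-1}U^*)$ in bidegrees
$(a,j)$, $j>0$.
\item[(F2)] $H^{i,1}(g)\simeq g_i^{(1)}/g_{i+1}$. This is immediate from (F1).
\item[(F3)] ($\d$-Poincar\'e lemma.) Every symbolic system has
$H^{i,*}(g)=0$ for large $i$. Indeed, the graded dual of $H^{*,*}(g)$ is the
Koszul homology of the finitely generated $ST$-module $g^*=\bigoplus g_i^*$.
It is finitely generated and killed by $T$, hence finite dimensional.
\end{itemize}

\section{Restrictions}\label{S2}

In this section $k=r_{\min}(g)$ and $V^*$ is strongly non-characteristic.

\begin{lem}\label{L1}
For $l\ge k$ we have $K_l=0$ and $H_W^{l,0}(g)=0$.
\end{lem}

\begin{proof}
A homogeneous polynomial of positive degree that is killed by all $\d_w$,
$w\in W$, vanishes on $W$. So $H_W^{l,0}(g)\subset K_l$. Suppose $K_l=0$ and
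let $p\in K_{l+1}$. Then $\d_wp\in K_l=0$ for $w\in W$. Since derivatives
commute, $\d_vp\in H_W^{l,0}(g)=0$ for all $v\in T$, and so $p=0$.
\end{proof}

\begin{lem}\label{L2}
If $q>0$ or $i\ge k$, then
\[
H^{i,q}(\tg)\oplus[i=k-1]\,\Upsilon^{i,q}\simeq H_W^{i,q}(g)\oplus X^{i,q}.
\]
\end{lem}

\begin{proof}
Choose a complement to $W$ in $T$. By Lemma \ref{L1},
\[
K=\bigoplus_{0<r<k}S^rV^*\ot S^{\le k-1-r}W^*\ot N,
\]
and $\d_W$ differentiates only the middle factor. So (F1) gives
$H^{i,q}_W(K)=[i=k-1]\,\Upsilon^{i,q}$ whenever $q>0$ or $i\ge k$. Consider
the long exact sequence of $(\dag)$:
\[
H^{i+1,q-1}(\tg)\xrightarrow{c}H_W^{i,q}(K)\to H_W^{i,q}(g)\to
H^{i,q}(\tg)\xrightarrow{c}H_W^{i-1,q+1}(K).
\]
As $K_k=0$, the group $H_W^{k-1,q}(K)$ is a subspace of $K_{k-1}\ot\La^qW^*$.
The image of $c$ in it consists of the elements that are $\d_W$-exact in
$g\ot\La W^*$, so this image is $\Xi^q$. The two displayed maps $c$ therefore
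have images $[i=k-1]\,\Xi^q$ and $[i=k]\,\Xi^{q+1}$, whose direct sum is
$X^{i,q}$. Counting dimensions gives the claim.
\end{proof}

\section{Involutivity}\label{S3}

Let $l\ge1$. Call $g$ \emph{$l$-stable} if $H^{i,*}(g)=0$ for all $i\ge l$.
Let $g^{[l]}$ be the system that agrees with $g$ up to degree $l$ and continues
with the successive prolongations of $g_l$.

The space $g_l$ is \emph{involutive} if $g^{[l]}$ is $l$-stable. This is the
usual homological form of Cartan's definition (Serre's letter in \cite{GS}),
used also in \cite{KL}. The full spaces $S^lT^*\ot N$, $l\ge0$, are involutive.
The system $g$ is \emph{involutive} if all $g_l$ are. By (F2) an $l$-stable
system coincides with $g^{[l]}$, so
\begin{equation}\label{stab}
g\text{ is $l$-stable}\iff g_l\text{ is involutive and $g$ has no order
above }l.
\end{equation}

The next lemma is the main step. It says that stability can be tested along
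$W$ alone.

\begin{lem}\label{L3}
Let $g$ be a symbolic system and $W\subset T$ any subspace such that
$H_W^{i,*}(g)=0$ for large $i$. Then $g$ is $l$-stable if and only if
$H^{i,*}_W(g)=0$ for all $i\ge l$.
\end{lem}

\begin{proof}
Join $W$ to $T$ by a flag with steps $U'\subset U=U'\oplus\langle v\rangle$.
For such a step let $v^*\in U^*$ vanish on $U'$ and take the value $1$ on $v$.
For $\alpha,\beta\in g\ot\La U'^*$ we have
\[
\d_U(\alpha+v^*\wedge\beta)=\d_{U'}\alpha+v^*\wedge(\d_v\alpha-\d_{U'}\beta).
\]
The forms $v^*\wedge\beta$ thus make up a subcomplex with quotient
$g\ot\La U'^*$, and we get exact sequences
\[
H_{U'}^{i+1,j-1}(g)\xrightarrow{\d_v}H_{U'}^{i,j-1}(g)\to H_U^{i,j}(g)\to
H_{U'}^{i,j}(g).
\]
They give two implications:
\[
H_{U'}^{i,*}=0\ \Rightarrow\ H_U^{i,*}=0,\qquad\quad
H_{U'}^{i+1,*}=H_U^{i,*}=0\ \Rightarrow\ H_{U'}^{i,*}=0.
\]
By the first, $H_W^{i,*}=0$ forces $H_U^{i,*}=0$ for every member $U$ of the
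flag, including $T$. This proves sufficiency.

For necessity use descending induction on $i\ge l$, starting from large $i$.
If $H_W^{i+1,*}=0$, then $H_U^{i+1,*}=0$ along the whole flag. The second
implication then carries the equality $H_T^{i,*}=0$ down the flag to $W$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{S4}

By Lemma \ref{L2}, for all $q\ge0$,
\[
H^{i,q}(\tg)\simeq H_W^{i,q}(g)\quad(i>k),\qquad
H^{k,q}(\tg)\simeq H_W^{k,q}(g)\oplus\Xi^{q+1}.
\]
So (F3), applied to $\tg$, verifies the hypothesis of Lemma \ref{L3}, and that
lemma yields
\begin{equation}\label{key}
\begin{aligned}
\tg\text{ is $l$-stable}&\iff g\text{ is $l$-stable}\qquad(l>k),\\
\tg\text{ is $k$-stable}&\iff g\text{ is $k$-stable and }\Xi=0.
\end{aligned}
\end{equation}
All this applies equally to the systems $g^{[l]}$, $l\ge k$. They agree with
$g$ up to degree $k$, so they have the same $k$, $K$ and $\Xi$.

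\medskip\noindent\textbf{If $g_k$ is involutive, then $\Xi=0$ is equivalent to
(D).}
One direction is clear, since $\Xi^q\subset(\p g_k\cap K_{k-1})\ot\La^qW^*$.
For the other, write $\p_Wh=\sum_{w\in W}\d_wh$ and $m=\dim W$, so that
$\d_W(h\ot\La^{m-1}W^*)=\p_Wh\ot\La^mW^*$. Lemma \ref{L3} gives
$H_W^{k,m}(g^{[k]})=0$, that is, $g_k=\p_Wg_k^{(1)}$. Hence
\[
\p g_k=\p_W\p g_k^{(1)}\subset\p_Wg_k\subset\p g_k .
\]
Therefore $\Xi^m=(\p g_k\cap K_{k-1})\ot\La^mW^*$, and $\Xi=0$ implies (D).

\medskip\noindent\textbf{Part (a).}
For $l<k$ the space $\tg_l$ is full. For $l\ge k$ the system $g^{[l]}$ is
$l$-stable. By \eqref{key} so is its restriction, provided that $l>k$ or (D)
holds. The term of degree $l$ of this restriction is $\tg_l$, which is then
involutive by \eqref{stab}.

\medskip\noindent\textbf{Part (b).}
By Lemma \ref{L1}, the space $\tilde g=H_W^{*,0}(g)$ equals
$S^{\le k-1}V^*\ot N$. It is a symbolic system on $T/W$, and by (F1) its
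Spencer cohomology is
\[
H^{i,j}(\tilde g)=[i=k-1]\,\Pi^{i,j}\oplus[i=j=0]\,N.
\]
Put
\[
E^{i,j}(g)=H^{i,j}(\tilde g)\oplus\bigoplus_{q>0}H_W^{i,q}(g)\ot\La^{j-q}V^*.
\]
Lemma \ref{L2} gives
$R^{i,j}\simeq E^{i,j}(g)\oplus\bigoplus_{q>0}X^{i,q}\ot\La^{j-q}V^*$. It
remains to show that $\dim H^{i,j}(g)=\dim E^{i,j}(g)$.

To a bigraded space $A$ attach the formal power series
$\chi(A)=\sum(-1)^j\dim A^{i,j}\,s^{i+j}$. Our differentials preserve $i+j$,
so passing to cohomology does not change $\chi$. Tensoring with $\La U^*$
multiplies $\chi$ by $(1-s)^{\dim U}$. Hence
\[
\chi(E(g))=(1-s)^{\dim V^*}\chi(H_W(g))
=(1-s)^{\dim T}\sum_i\dim g_i\,s^i=\chi(H(g)).
\]
Apply this identity to $g^{[l]}$, $l\ge k$. For $i<l$ the spaces $H^{i,j}$ and
$E^{i,j}$ of this system are those of $g$. For $i\ge l$ they vanish, by
involutivity of $g_l$ and Lemma \ref{L3}. So the polynomials
\[
e_i=\sum_j(-1)^j\bigl(\dim H^{i,j}(g)-\dim E^{i,j}(g)\bigr)s^{i+j}
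\]
satisfy $e_0+\dots+e_{l-1}=0$ for every $l\ge k$. For $i\le k-2$ the spaces
$g_i$ and $g_{i+1}$ are full, so by (F1) both $H^{i,j}(g)$ and $E^{i,j}(g)$
equal $[i=j=0]\,N$, and $e_i=0$. Taking $l=k,k+1,\dots$ we find that all $e_i$
vanish. In $e_i$ different $j$ carry different powers of $s$, so the
dimensions agree.

\medskip\noindent\textbf{Part (c).}
By \eqref{stab} the system $\tg$ is $k$-stable. By \eqref{key}, $\Xi=0$ and
$g$ is $k$-stable, hence $l$-stable for all $l\ge k$. By \eqref{stab} again,
$g$ is involutive of pure order $k$. Condition (D) and the formula now follow
from (b). \qed

\section{Proof of Theorem \ref{thm2}}\label{S5}

Let $l=r_{\max}(g)$. A characteristic covector $\xi\in V^*$ gives a non-zero
element $\xi^l\ot e$ of $g_l\cap(S^lV^*\ot N)=H_W^{l,0}(g)$.

Conversely, suppose that $V^*$ contains no characteristic covector. Write a
basis of $\operatorname{ann}(g_l)\subset S^lT\ot N^*$ as the rows of a matrix
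$\sigma$ with $\nu=\dim N$ columns, whose entries are polynomials on $T^*$.
Then $\xi^l\ot e\in g_l$ means $\sigma(\xi)e=0$. So the ideal $J\subset ST$
generated by $W$ and the $\nu\times\nu$ minors of $\sigma$ has no zero except
the origin. By the Nullstellensatz it has finite codimension.

By Cramer's rule the minors annihilate the module $g^*$. The graded dual of
$H_W^{*,*}(g)$ is the Koszul homology of $g^*$ with respect to a basis of $W$.
This is a finitely generated $ST$-module killed by $J$, hence finite
dimensional. Since $g$ is $l$-stable by \eqref{stab}, Lemma \ref{L3} gives
$H_W^{l,0}(g)=0$. \qed

\section{Examples}\label{S6}

The first two examples start from the scalar system $u_{x_ax_b}=0$,
$1\le a<b\le n$, with $n\ge3$. It has pure order $2$, and
$g_l=\langle x_1^l,\dots,x_n^l\rangle$ for $l\ge1$. For $v=(1,\dots,1)$ the
maps $\d_v:g_{l+1}\to g_l$, $l\ge1$, are bijective. So
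$H^{i,*}_{\langle v\rangle}(g)=0$ for $i\ge2$. By Lemma \ref{L3} the system $g$
is $2$-stable, and hence involutive.

Take $W=\{x_n=x_1+\dots+x_{n-1}\}$. The quadrics $x_1^2,\dots,x_{n-1}^2$ and
$(x_1+\dots+x_{n-1})^2$ are linearly independent, so $V^*$ is strongly
non-characteristic. By Lemma \ref{L1}, $\dim\tg_l=n$ for $l\ge2$. Condition (D)
fails, because $\p g_2=T^*$.

\begin{examp}[(A) and (B) are false]\label{ex1}
Let $n=4$ and write $x,y,z$ for $x_1,x_2,x_3$. Then
\[
\tg_2=\langle x^2,\ y^2,\ z^2,\ xy+yz+zx\rangle
\]
is the symbol of $u_{xy}=u_{yz}=u_{zx}$. A cubic $u\in\tg_2^{(1)}$ satisfies
$u_{xxy}=u_{xyz}$, and by symmetry all its mixed third derivatives coincide.
Hence $\dim\tg_2^{(1)}\le4$, and so $\tg_2^{(1)}=\tg_3$. The terms of the
complex
\[
0\to\tg_4\to\tg_3\ot W^*\to\tg_2\ot\La^2W^*\to W^*\ot\La^3W^*\to0
\]
have dimensions $4,12,12,3$, and the differential is injective on $\tg_4$. In
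the third term the coboundaries therefore have dimension at most $8$, and the
cocycles at least $9$. So $H^{2,2}(\tg^{[2]})=H^{2,2}(\tg)\ne0$, and $\tg_2$ is
not involutive. Moreover $R^{2,2}\ne0=H^{2,2}(g)$.
\end{examp}

\begin{examp}[(B) can fail when both systems are involutive]
Let $n=3$. Now $\tg_2=S^2W^*$ is full, so $\tg$ is involutive by Theorem
\ref{thm1}(a), although (D) fails. Since $\dim\tg_3=3<4=\dim S^3W^*$, we have
$H^{2,1}(\tg)\ne0$ by (F2). Thus $R^{2,1}\ne0=H^{2,1}(g)$.
\end{examp}

\begin{examp}[the order in (C) must be $r_{\min}(g)$]
Let $\dim T=3$, $\dim N=2$, and let $P,Q$ be $2\times2$ matrices with $PQ-QP$
invertible. Consider the first order system $u_x=Pu_z$, $u_y=Qu_z$, and let
$W$ be the $z$-axis. Restriction maps $g_1$ isomorphically onto $W^*\ot N$.
Any $u\in g_2$ satisfies $PQu_{zz}=u_{xy}=QPu_{zz}$, whence $u_{zz}=0$ and then
$u=0$. So $\tg=S^{\le1}W^*\ot N$ is involutive of pure order $2$. But $g$ has
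pure order $1$ and is not involutive, as $H^{1,3}(g)=g_1\ot\La^3T^*\ne0$.
\end{examp}

\section{Discussion}\label{S7}

The gap in \cite{KL} is at the end of their \S6. There $g$ is rewritten as a
first order system with values in $S^{k-1}T^*\ot N$ and restricted to $W$. The
result is then identified with its image under the projection of the values to
$S^{k-1}W^*\ot N$. This projection is injective on the system in positive
degrees, but in degree zero it has kernel $K_{k-1}$. It can therefore create
new cocycles in degree one, and $\Xi$ counts them. Example \ref{ex1} also
contradicts the Corollary of \cite{KL}, according to which
$H^{2,2}(g)\to H^{2,2}(\tg)$ would be onto.

Geometrically, Example \ref{ex1} is the projection of the four coordinate
points of $\mathbb P^3$ onto the intersection of two plane conics. That an
isomorphic projection can worsen syzygies is familiar in projective geometry;
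see \cite[\S3]{AK}.

The defect disappears if one keeps the transversal derivatives of order below
$k$, that is, if one works with $H_W(g)$ in place of $H(\tg)$. For every
involutive $g$ and strongly non-characteristic $V^*$, we proved in \S\ref{S4}
that $H_W^{i,*}(g^{[l]})=0$ for $i\ge l\ge k$ and that
$H^{i,j}(g)\simeq E^{i,j}(g)$ for all $i,j$. These analogues of (A) and (B)
need no extra hypothesis.

\begin{thebibliography}{BCG$^3$}

\bibitem[AK]{AK} J. Ahn, S. Kwak, \emph{Graded mapping cone theorem,
multisecants and syzygies}, J. Algebra \textbf{331} (2011), 243--262;
arXiv:0804.3757.

\bibitem[BCG$^3$]{BCG} R. Bryant, S.-S. Chern, R. Gardner, H. Goldschmidt,
P. Griffiths, \emph{Exterior differential systems}, MSRI Publications
\textbf{18}, Springer (1991).

\bibitem[G]{G} V. Guillemin, \emph{Some algebraic results concerning the
characteristics of overdetermined partial differential equations}, Amer. J.
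Math. \textbf{90} (1968), 270--284.

\bibitem[GS]{GS} V. Guillemin, S. Sternberg, \emph{An algebraic model of
transitive differential geometry}, Bull. Amer. Math. Soc. \textbf{70} (1964),
16--47.

\bibitem[HH]{HH} J. Herzog, T. Hibi, \emph{Componentwise linear ideals},
Nagoya Math. J. \textbf{153} (1999), 141--153.

\bibitem[KL]{KL} B. Kruglikov, V. Lychagin, \emph{Spencer $\d$-cohomology,
restrictions, characteristics and involutive symbolic PDEs},
arXiv:math/0503124. All statements about this paper refer to the arXiv text.

\bibitem[M]{M} B. Malgrange, \emph{Cartan involutiveness = Mumford
regularity}, Contemp. Math. \textbf{331} (2003), 193--205.

\bibitem[Q]{Q} D. Quillen, \emph{Formal properties of over-determined systems
of linear partial differential equations}, Thesis, Harvard University (1964).

\bibitem[Sm]{Sm} A. D. Smith, \emph{Involutive tableaux, characteristic
varieties, and rank-one varieties in the geometric study of PDEs},
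arXiv:1701.04930.

\bibitem[S]{S} D. C. Spencer, \emph{Overdetermined systems of linear partial
differential equations}, Bull. Amer. Math. Soc. \textbf{75} (1969), 179--239.

\end{thebibliography}

\end{document}
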